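\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introlem}[introthm]{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Bi-Lipschitz classification of $L^2$-spaces with manifold targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian manifold and $\Omega$ an atomless standard probability space. We show that the bi-Lipschitz type of $L^2(\Omega,M)$ depends only on the Postnikov $2$-type of $M$. For manifolds with $\pi_2=0$ we obtain a complete classification: two such spaces are bi-Lipschitz equivalent exactly when each fundamental group is a direct factor of a finite power of the other. For every $2$-connected $M$, the space $L^2(\Omega,M)$ is bi-Lipschitz equivalent to the unit sphere of Hilbert space.
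\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}

Fix an atomless standard probability space $(\Omega,\mu)$. For a separable metric space $X$, let $L^2(\Omega,X)$ be the space of square integrable maps $\Omega\to X$, with
\[
d(f,g)^2=\int_\Omega d_X(f(\omega),g(\omega))^2\,d\mu(\omega).
\]
Throughout, $M$ and $N$ are closed connected Riemannian manifolds of positive dimension, and $X\approx Y$ means that $X$ and $Y$ are bi-Lipschitz equivalent.

How much of $M$ can be recovered from $L^2(\Omega,M)$? The topology remembers nothing: by Bessaga and Pe\l czy\'nski \cite{BP}, all these spaces are homeomorphic to Hilbert space. The metric remembers everything: Lenze \cite{Len} proved that for manifolds with irreducible universal covers, $L^2(\Omega,M)$ determines $M$ up to isometry. His proof analyses exact product decompositions, for which Lytchak \cite{Lyt} has since developed a general theory. Bi-Lipschitz maps need not respect such decompositions. We show that the bi-Lipschitz type lies strictly between the two extremes, and we determine it for all manifolds with $\pi_2=0$.

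\begin{introthm}\label{A}
Suppose that $\pi_2(M)=\pi_2(N)=0$. Then $L^2(\Omega,M)\approx L^2(\Omega,N)$ if and only if each of $\pi_1(M)$ and $\pi_1(N)$ is isomorphic to a direct factor of a finite power of the other.
\end{introthm}

The dimensions of $M$ and $N$ play no role. For example, the projective spaces $\R P^n$, $n\ge3$, all give the same space. In the simply connected case we identify the space.

\begin{introthm}\label{B}
If $M$ is $2$-connected, then $L^2(\Omega,M)$ is bi-Lipschitz equivalent to the unit sphere of $\ell^2$.
\end{introthm}

This covers the spheres $S^n$, $n\geq3$, and all simply connected compact Lie groups. The two directions of Theorem~\ref{A} come from results about arbitrary closed manifolds. We say that $M$ and $N$ have the same \emph{$2$-type} if some map from the $3$-skeleton of $M$ to $N$ induces isomorphisms on $\pi_1$ and $\pi_2$.

\begin{introthm}\label{C}
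If $M$ and $N$ have the same $2$-type, then $L^2(\Omega,M)\approx L^2(\Omega,N)$.
\end{introthm}

\begin{introthm}\label{D}
If $L^2(\Omega,M)\approx L^2(\Omega,N)$, then $\pi_1(M)$ is isomorphic to a direct factor of $\pi_1(N)^n$ for some $n$.
\end{introthm}

Thus $S^2$ and all $\mathbb CP^n$ give a single bi-Lipschitz type. In the other direction, Theorem~\ref{D} and Mostow rigidity show that a closed hyperbolic manifold of dimension at least three is determined, among such manifolds, by the bi-Lipschitz type of its $L^2$-space. We do not decide whether $\pi_2$ is ever detected; see Section~\ref{limits}.

\subsection{General strategy}

Write $H$ for a separable infinite-dimensional real Hilbert space, and $\bB$, $\bS$ for its closed unit ball and unit sphere. The analytic core of the paper is the following statement, whose pointwise version would contradict Brouwer's theorem.

\begin{introlem}\label{E}
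There is a Lipschitz map $T:L^2(\Omega,\R^4)\to L^2(\Omega,S^3)$ such that, for every $f$, we have $Tf=f/|f|$ almost everywhere on $\{|f|\ge1\}$.
\end{introlem}

Radial projection from a random centre is Lipschitz in the mean, a fact exploited by Hardt and Lin \cite{HL}. Here no randomness independent of all $f$ is available. We therefore reveal $f$ as a martingale and use fresh randomness at each step. This is done in Section~\ref{normal}.

In Section~\ref{surgery} we use Lemma~\ref{E} to move the attaching sphere of a handle of index at least four into a ball. An infinite swindle in the manner of Mazur \cite{Maz} then removes the handle. The swindle needs an infinite-dimensional target, which the next result supplies.

\begin{introthm}\label{F}
For $Y=\bS$ and for $Y=L^2(\Omega,\bS)$ we have
\[
L^2(\Omega,M)\times Y\approx L^2(\Omega,M),\qquad \bS\times Y\approx\bS .
\]
\end{introthm}

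Its proof in Section~\ref{absorb} is a Lipschitz version of the variable products of Anderson and Schori \cite{AS}. One step, Lemma~\ref{family}, is a level-preserving relative of the equivalence between $H$ and a half-space. By Ives \cite{Ives}, that equivalence amounts to $\bB\approx\bS$, which was recently obtained by Hamad \cite{Ham}. We prove the version that we need directly.

Section~\ref{main} combines these results with Whitehead's cell trading. For Theorem~\ref{D}, we represent the map induced on loops by a formula modelled on Kwapie\'n's description \cite{Kw} of the operators on $L^0$.

\section{Preliminaries}
\subsection{$L^2$-spaces}

We abbreviate $\cL(X)=L^2(\Omega,X)$. Products carry the $\ell^2$-metric. A Lipschitz map of targets induces a Lipschitz map of $L^2$-spaces with the same constant. We may use any model of $\Omega$. Splitting $\Omega$ into $n$ equal parts gives the second of the relations
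\begin{equation}\label{power}
\cL(X\times Y)=\cL(X)\times\cL(Y),\qquad \cL(X^n)\approx\cL(X).
\end{equation}

\subsection{Balls and spheres}\label{balls}

Glued spaces carry their length metrics. A \emph{coordinate ball} is the image of $\bB$ under an open bi-Lipschitz embedding of the interior of $2\bB$. An \emph{isotopy} is a jointly Lipschitz family of uniformly bi-Lipschitz homeomorphisms. We use the following facts.

\begin{enumerate}
\item[(H1)] The sphere $\bS$ is Lipschitz contractible \cite{BS}. Hence there are Lipschitz maps $\sigma\mapsto\sigma_i\in\bS$, $0\le i\le m$, with $\sigma_0=\sigma$, $\sigma_m=e$ constant, and $|\sigma_{i+1}-\sigma_i|\le1/10$.
\item[(H2)] Bounded convex bodies in $H$ and round caps in $\bS$ are bi-Lipschitz equivalent to $\bB$, with boundaries corresponding. Bi-Lipschitz homeomorphisms of $\bS$ extend to $\bB$ by coning.
\item[(H3)] The orthogonal group of $H$ is norm connected \cite{Kui}, so its elements are isotopic to the identity on $\bS$.
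\item[(H4)] A \emph{push} $x\mapsto x+\chi(x)v$ is a bi-Lipschitz homeomorphism of $H$ if $|v|\operatorname{Lip}\chi<1$. Consider a connected open set covered by bi-Lipschitz charts. By finitely many pushes and radial contractions supported in it, any coordinate ball in it can be moved into any nonempty open subset.
\end{enumerate}

\subsection{Regular neighbourhoods}\label{thick}

For a finite connected complex $K$, let $\mathcal N(K)$ be a regular neighbourhood of a polyhedral model of $K$ in $\R^n$. For large $n$, simple homotopy equivalent complexes have PL homeomorphic regular neighbourhoods, and attaching a $k$-cell to $K$ attaches a $k$-handle to $\mathcal N(K)$; see \cite{Wall}. Put
\[
W(K)=\partial(\mathcal N(K)\times\bB).
\]
Up to $\approx$, this depends only on the simple homotopy type of $K$.

For a smoothly triangulated $M$, the space $\mathcal N(M)$ is bi-Lipschitz equivalent to the disc bundle of the normal bundle $\nu$. So $W(M)$ is equivalent to the sphere bundle of $\nu\oplus H$. Regrouping $\nu\oplus(TM\oplus\nu)\oplus(TM\oplus\nu)\oplus\cdots$ trivializes this bundle. Hence
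\begin{equation}\label{WM}
W(M)\approx M\times\bS,\qquad W(\mathrm{point})\approx\bS .
\end{equation}

\section{Lipschitz normalization in $L^2(\Omega,\R^4)$}\label{normal}

This section proves Lemma~\ref{E}. We write $\hat x=x/|x|$.

\subsection{Random resets}

Let $j\in\{2,3\}$ and $0<\varepsilon\le1$. Let $U$ be uniform on $[0,1]$ and $Z$ an independent standard Gaussian vector in $\R^{j+1}$. For $x\in S^j$ and $s\ge0$, the \emph{reset of strength $s$} is
\[
\mathsf R_\varepsilon(x,s)=\frac{(1-\lambda)x+\lambda Z}{|(1-\lambda)x+\lambda Z|},
\qquad \lambda=\min\{1,\varepsilon^{-1}\log_+(s^2/U)\}.
\]
It \emph{fires} on the event $E=\{U<s^2\}$, of probability $\beta=\min\{1,s^2\}$, and equals $x$ otherwise. On a neighbourhood of $\{s\ge2\}$ it equals $\hat Z$. If $s<2$, then $\beta\ge s^2/4$.

\begin{lemma}\label{reset}
Let $x(\tau)$ and $s(\tau)$ be absolutely continuous curves independent of $(U,Z)$. Then $\mathsf R=\mathsf R_\varepsilon(x,s)$ is almost surely absolutely continuous. With an absolute constant $C_0\geq1$, for almost every $\tau$,
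\[
\E\bigl[\one_E|\dot{\mathsf R}|^2\bigr]\le C_0\varepsilon\beta|\dot x|^2+C_0\varepsilon^{-1}\dot s^2 .
\]
\end{lemma}

\begin{proof}
The denominator vanishes for some $\tau$ only if $Z$ lies on the cone over the rectifiable curve $-x$, which is a null set. On $E$, the derivative is zero unless $0<\lambda<1$. This has probability at most $\varepsilon\beta$, and then
\[
|\dot{\mathsf R}|\le\frac{|\dot x|+|\dot\lambda|(1+|Z|)}{|(1-\lambda)x+\lambda Z|},
\qquad |\dot\lambda|=\frac{2|\dot s|}{\varepsilon s}.
\]
On the ball of radius $1/4$, the density of $(1-\lambda)x+\lambda Z$ is bounded uniformly in $\lambda$ and $x$. As $j+1\ge3$, its moment of order $-5/2$ is uniformly bounded. H\"older's inequality gives the claim.
\end{proof}

\subsection{The construction}

Identify $\R^4$ with the quaternions and $S^2$ with the imaginary units. Let $\Omega$ be the product space carrying independent pairs $(U_n,Z_n)$ for $j=2$ and $(U_n',Z_n')$ for $j=3$, where $n\ge0$. Let $\mathcal F_n$ be generated by the pairs of index less than $n$, and let $\E_n$ be the conditional expectation.

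Suppose first that $|f|\le10$ and that $f$ is $\mathcal F_L$-measurable for some $L$. Put $p_{-1}=0$ and
\[
p_n=\E_nf,\qquad \Delta_n=p_n-p_{n-1},\qquad
\theta_n=\bigl(|\Delta_n|^2+\E_n|\Delta_{n+1}|^2\bigr)^{1/2}.
\]
Step $n$ is \emph{large} if $|\Delta_n|\ge1$. Fix Lipschitz functions $\chi,\psi\geq0$ with
\[
\chi=\begin{cases}0,&|p|\le3,\\4,&|p|\ge4,\end{cases}
\qquad
\psi=\begin{cases}1,&|p|\le4,\\0,&|p|\ge5.\end{cases}
\]
Set $t_n=\chi(p_n)\theta_n$ and $\phi_n=\phi(p_n)$, where $\phi(p)=(|p|-7)_+^2$.

Fix a smooth map $R:\R^4\times\R^4\to S^3$ with $R(p,p)=1$, and with $R(p,q)=\hat q\hat p^{-1}$ whenever $|p|,|q|\ge1$ and $|p-q|\le1$. It is obtained by cutting off $\log(\hat q\hat p^{-1})$. Define a moving frame and, for $|p_n|>1$, a \emph{pole} by
\[
g_{-1}=1,\qquad g_n=R(p_{n-1},p_n)g_{n-1},\qquad c_n=-g_n^{-1}\hat p_n .
\]
The polar coordinates of $c_n\exp(w\vartheta)\in S^3$ are $w\in[0,\pi]$ and $\vartheta\in S^2$.

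The constants $\varepsilon_0,\varepsilon_1\in(0,1]$ and $K_0,K_1\ge8$ will be chosen below. Starting from $u_{-1}=1$, define $u_n\in S^3$ in two moves.
\begin{enumerate}
\item[(R1)] Using $(U_n',Z_n')$, put $u_n'=\mathsf R_{\varepsilon_0}(u_{n-1},K_0\psi(p_n)\theta_n)$.
\item[(R2)] If $t_n=0$, put $u_n=u_n'$. Otherwise let $(w,\vartheta)$ be the polar coordinates of $u_n'$, and set
\[
b_n=(w^2+t_n^2)^{1/2},\qquad r_n=(b_n^2+\phi_n^2)^{1/2}.
\]
Using $(U_n,Z_n)$, let $u_n$ have polar coordinates
\[
w_n=\min\{\pi,b_n\},\qquad \vartheta_n=\mathsf R_{\varepsilon_1}(\vartheta,K_1t_n/r_n).
\]
\end{enumerate}
We keep this notation when $t_n=0$ and the pole is defined. Two observations will be used repeatedly. Both conclusions persist under small changes of the data.
\begin{enumerate}
\item[(i)] If $|p_{n-1}|>2$ and step $n$ is not large, then $c_n=c_{n-1}$.
\item[(ii)] If step $n$ is large, then $u_n$ does not depend on $u_{n-1}$. Indeed, $u_n'=\hat Z_n'$ if $|p_n|\le4$, and $u_n=-c_n$ if $|p_n|\ge4$.
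\end{enumerate}

Move (R2) is well defined even where $\vartheta$ is not. This is clear if $w=\pi$ or if $t_n>\pi$. If $w=0=\phi_n$, the strength is $K_1$, so $\vartheta$ is irrelevant. Finally, $|p_n|>5$ implies $u_n\ne c_n$ by induction, since either $t_n>0$ or nothing changes at step $n$. So if $\phi_n>0$ and step $n$ is not large, then $w>0$.

Define $T_0f=g_Lu_L$ where $\phi_L=0$, and elsewhere
\[
T_0f=g_Lc_L\exp\bigl(\min\{\pi,(w_L^2+\phi_L^2)^{1/2}\}\,\vartheta_L\bigr).
\]
This does not depend on $L$, because $\theta_n=0$ for $n>L$. Where $|f|\ge9$ we have $\phi_L>\pi$, and therefore $T_0f=-g_Lc_L=\hat f$.

\subsection{The Lipschitz estimate}

Let $f$ move along a segment of such functions, parametrized by $\tau\in[0,1]$, with velocity $h$. Dots denote $d/d\tau$. We prove that, for almost every $\tau$,
\begin{equation}\label{goal}
\E\bigl|\tfrac{d}{d\tau}T_0f\bigr|^2\le C\|h\|_2^2,
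\end{equation}
with $C$ independent of $L$.

The curves $u_n(\tau)$ are almost surely absolutely continuous, by induction on $n$. Indeed, $p_n,\theta_n,g_n$ are Lipschitz in $\tau$. Lemma~\ref{reset} applies to (R1), and locally to (R2) on the open set $\{0<b_n<\pi\}$. On its complement the continuous curve $u_n$ equals $\pm c_n$. So it suffices that $\dot u_n$ be integrable, and this follows from the estimates below up to step $n$. The same applies to $T_0f$. We use freely that two absolutely continuous curves have equal derivatives almost everywhere on the set where they agree.

Fix $\tau$. We divide time into \emph{inner} and \emph{outer phases}. We start in an inner phase, switch to an outer one as soon as $|p_n|\ge3$, and switch back as soon as $|p_n|\le2$. With $0/0=0$, and the last term of $\nu_n$ omitted in inner phases, put
\begin{gather*}
m_n=\max_{j\le n}(|\dot p_j|+|\dot g_j|),\qquad
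\nu_n=\theta_n^2+\one_{\{\text{switch at }n\}}+t_n^2/b_n,\\
I_n=\dot\theta_n^2+\nu_nm_n^2 .
\end{gather*}
Then $|\dot c_n|\le Cm_n$ and $\dot t_n^2\le CI_n$. The squared derivative of the strength in (R1) is also at most $CI_n$.

\begin{lemma}\label{errors}
We have $\E\sup_nm_n^2+\E\sum_nI_n\le C\|h\|_2^2$.
\end{lemma}

\begin{proof}
We first claim that $\E_j\sum_{n\ge j}\nu_n\le C$. For $\theta_n^2$ this holds because $(p_n)$ is a bounded martingale. It follows that the conditional expected numbers of large steps and of firings of (R1) are bounded. The same is true for switches, since $p_n$ moves by at least $1$ between two of them. Between these three kinds of events, in an outer phase, $w_n$ is nondecreasing and $t_n^2/b_n\le2(w_n-w)+t_n^2$. So each such stretch contributes at most $2\pi+\sum t_n^2$. This proves the claim.

Summation by parts now gives, for every adapted sequence $(y_n)$,
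\begin{equation}\label{carleson}
\E\sum_n\nu_ny_n^2\le C\,\E\sup_ny_n^2 .
\end{equation}
Also $\E\sum\dot\theta_n^2\le2\|h\|_2^2$. By Doob's inequality, it remains to bound $\sup|\dot g_n|$ in $L^2$.

With $R_j=R(p_{j-1},p_j)$ we have $g_n^{-1}\dot g_n=\sum_{j\le n}g_{j-1}^{-1}(R_j^{-1}\dot R_j)g_{j-1}$. Since $R(p,p)=1$,
\[
R_j^{-1}\dot R_j=a(p_{j-1})\dot\Delta_j+a'(p_{j-1})(\dot p_{j-1},\Delta_j)+O(|\Delta_j|\gamma_j).
\]
Here $a$ is linear, $a'$ is bilinear, both are bounded, and $\gamma_j=|\dot\Delta_j|+|\Delta_j||\dot p_{j-1}|$. By \eqref{carleson}, $\E\sum\gamma_j^2\le C\|h\|_2^2$. For $j\geq1$ the first two terms give martingale differences, to which Doob's inequality applies. For the remainder, let $F\ge0$ and $\|F\|_2=1$. Then
\[
\E\Bigl[F\sum_j|\Delta_j|\gamma_j\Bigr]
\le\Bigl(\E\sum_j|\Delta_j|^2(\E_jF)^2\Bigr)^{1/2}\Bigl(\E\sum_j\gamma_j^2\Bigr)^{1/2}\le C\|h\|_2,
\]
again by \eqref{carleson}.
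\end{proof}

For a curve $u=c_n\exp(w\vartheta)$ and a constant $A$ chosen below, put
\begin{gather*}
N_n(u)=A\dot w^2+\rho^2\alpha^2,\\
\alpha=(\pi-w)|\dot\vartheta|,\qquad
\rho^2=\min\{w^2+\phi_n^2,\;4(w^2+\phi_{n-1}^2)\}.
\end{gather*}
We set $\alpha=0$ where $w\in\{0,\pi\}$. If $\phi_n=0$, then $\rho=w$. Since $w(\pi-w)$ is comparable to $\sin w$, there is $C_*=C_*(A)\geq1$ with
\begin{equation}\label{compare}
|\dot u|^2\le C_*(N_n(u)+m_n^2),\quad N_n(u)\le C_*(|\dot u|^2+m_n^2)\qquad\text{if }\phi_n=0 .
\end{equation}
Choose a smooth $k:\R^4\to[1/C_*,C_*]$ that equals $1/C_*$ on $\{|p|\le2\}$ and $C_*$ on $\{|p|\ge3\}$. Set $\mathcal V_n=0$ if step $n$ is large, and otherwise
\[
\mathcal V_n=\begin{cases}k(p_n)|\dot u_{n-1}|^2&\text{in an inner phase},\\
N_n(u_{n-1})&\text{in an outer phase}.\end{cases}
\]

\begin{lemma}\label{lyap}
The constants can be chosen so that
\[
\E_n\mathcal V_{n+1}\le\mathcal V_n+C\,\E_n(I_n+I_{n+1}).
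\]
\end{lemma}

\begin{proof}
We choose $\varepsilon_1,K_1,A,\varepsilon_0,K_0$ in this order. If step $n$ is large, then by (ii) we may replace $u_{n-1}$ by $1$ in an inner phase and by $-c_n$ in an outer phase. So the displayed formula for $\mathcal V_n$ may always be used. If step $n+1$ is large, then $\mathcal V_{n+1}=0$. If it is not, a switch at time $n+1$ costs at most $Cm_{n+1}^2\le CI_{n+1}$, by \eqref{compare}. Hence we may estimate $\mathcal V_{n+1}$ by the formula for the phase at time $n$. In an outer phase we may also take $c_{n+1}=c_n$, by (i).

\emph{Step 1: move (R2) in an outer phase.} Write $t,b,r$ for $t_n,b_n,r_n$, and put $s=K_1t/r$. Let $w,\alpha,\rho$ refer to $N_n(u_n')$, and let $\alpha_n=(\pi-w_n)|\dot\vartheta_n|$. Let $E,\beta$ refer to the reset in (R2), and let $\E'$ be the average over $(U_n,Z_n)$. If $b=0$ or $b\ge\pi$, then $\dot w_n=\alpha_n=0$. So assume $0<b<\pi$. From $b\dot w_n=w\dot w+t\dot t$ we get
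\begin{equation}\label{radial}
\dot w_n^2\le\Bigl(1-\frac{t^2}{2b^2}\Bigr)\dot w^2+3\dot t^2 .
\end{equation}
If $s\ge2$, then $\alpha_n=0$, and \eqref{radial} already gives \eqref{local} and \eqref{hole} below.

Assume $s<2$. Then $\beta r^2\ge K_1^2t^2/4$. Moreover, $r^2=\rho^2+t^2$. Otherwise the second entry in the definition of $\rho$ would be the smaller one. As $\phi$ is $6$-Lipschitz on $\{|p|\le 10\}$, this would give
\[
(w^2+\phi_n^2)^{1/2}\le2|\phi_n-\phi_{n-1}|\le12|\Delta_n|\le3t,
\]
and so $s\ge K_1/4\ge2$.

We have $r\dot s=K_1(\dot t-t\dot r/r)$ and $\dot r^2\le\dot w_n^2+\dot\phi_n^2\le\dot w_n^2+4rm_n^2$. With $\varepsilon_1=1/(16C_0)$, Lemma~\ref{reset} yields
\[
\E'[\one_Er^2\alpha_n^2]\le\tfrac1{16}\beta r^2\alpha^2
+C_1\Bigl(\frac{t^2}{b^2}\dot w^2+\dot t^2+\frac{t^2}{b}m_n^2\Bigr),
\]
where $C_1$ depends only on $K_1$. Put $A=8C_1$. By \eqref{radial},
\begin{equation}\label{fire}
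A\dot w_n^2+4\E'[\one_Er^2\alpha_n^2]\le A\dot w^2+\tfrac14\beta r^2\alpha^2+CI_n .
\end{equation}
Off $E$ we have $\alpha_n\le\alpha$. Since $r^2-\frac34\beta r^2\le\rho^2$, we conclude that
\begin{equation}\label{local}
A\dot w_n^2+\E'[r^2\alpha_n^2]\le N_n(u_n')+CI_n .
\end{equation}

\emph{Step 2: an outer phase with $|p_n|\ge6$.} Here $u_n'=u_{n-1}$ and $t=4\theta_n$, so $w_n$, $r$ and $\alpha$ are $\mathcal F_n$-measurable. Put $q=(w_n^2+\phi_{n+1}^2)^{1/2}$. Since $\phi^2$ is $C^2$ and $(p_n)$ is a martingale, $\E_nq^2\le r^2+Ct^2$. Also $q^2\ge r^2/2-36|\Delta_{n+1}|^2$. Whatever the dependence between $E$ and $\Delta_{n+1}$, it follows that
\[
\E_n[\one_{E^c}q^2]\le r^2+C_2t^2-\tfrac12\beta r^2
\]
with an absolute constant $C_2$. The weight in $N_{n+1}(u_n)$ is $\min\{q^2,4r^2\}$. We use the first entry off $E$ and the second on $E$. Then \eqref{fire} gives
\[
\E_nN_{n+1}(u_n)\le A\dot w^2+\bigl(r^2+C_2t^2-\tfrac14\beta r^2\bigr)\alpha^2+CI_n .
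\]
Choosing $K_1^2\ge16(1+C_2)$, we obtain
\begin{equation}\label{hole}
\E_nN_{n+1}(u_n)\le N_n(u_{n-1})+CI_n .
\end{equation}

\emph{Step 3: an outer phase with $|p_n|<6$.} Here $\phi_n=0$, and $\phi_{n+1}=0$ unless step $n+1$ is large. By \eqref{local}, it suffices to bound $\E_nN_n(u_n')$. From now on, $\beta\le K_0^2\theta_n^2$ is the firing probability of (R1). Put $\varepsilon_0=1/(2C_0C_*^2)$. Lemma~\ref{reset} and \eqref{compare} give
\[
\E_nN_n(u_n')\le(1-\beta)N_n(u_{n-1})+\tfrac12\beta N_n(u_{n-1})+C\,\E_nI_n ,
\]
as required.

\emph{Step 4: an inner phase.} Here $u_n=u_n'$, and the strength is $K_0\theta_n$. If it is at least $2$, then $\dot u_n=0$. Otherwise $\beta\ge K_0^2\theta_n^2/4$. We have $\E_nk(p_{n+1})\le k(p_n)+C_3\theta_n^2$, where $C_3$ depends only on $k$. By Lemma~\ref{reset} and the bounds on $k$,
\[
\E_n[k(p_{n+1})|\dot u_n|^2]\le\Bigl(k(p_n)+C_3\theta_n^2-\frac{\beta}{2C_*}\Bigr)|\dot u_{n-1}|^2+CI_n .
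\]
It remains to choose $K_0^2\ge8C_*C_3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{E}]
Since $\mathcal V_0=0$, Lemmas~\ref{errors} and~\ref{lyap} give $\E\mathcal V_{L+1}\le C\|h\|_2^2$. Step $L+1$ is not large, and $\sin x\le x(\pi-x)$ on $[0,\pi]$. So the definition of $T_0f$ gives
\[
|\tfrac d{d\tau}T_0f|^2\le C(\mathcal V_{L+1}+m_L^2).
\]
This proves \eqref{goal}. Hence $T_0$ is Lipschitz, and it extends by density to all $f$ with $|f|\le10$. The identity $T_0f=\hat f$ persists on $\{|f|>9\}$. Put $Tf=T_0(10f/\max\{1,|f|\})$.
\end{proof}

\section{Surgery on the target}\label{surgery}

Let $V=\R^k$ with $k\ge4$, or $V=H$. Let $D$ and $\Sigma$ be its unit ball and unit sphere. A \emph{tube} in a bounded separable length space $X$ is a bi-Lipschitz copy of $\Sigma\times\bB$ attached to the rest of $X$ along $\Sigma\times\bS$. \emph{Surgery} replaces the tube by $D\times\bS$. We first show that, on the level of $L^2$-spaces, surgery amounts to a modification inside a ball.

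\begin{lemma}\label{cross}
There are a coordinate ball $O$ in the interior of $\Sigma\times\bB$ and a space $J$ with boundary $\partial O$ with the following property. Let $X$ contain countably many disjoint tubes with uniform constants. Let $X'$ be obtained by surgery on all of them, and $X''$ by replacing $O$ with $J$ in all of them. Then $\cL(X')\approx\cL(X'')$. If $V=H$, then $X'\approx X''$ by a map that is the identity outside the tubes.
\end{lemma}

\begin{proof}
Write each tube as $\Sigma\times10\bB$ with $H=V\oplus H'$, and denote its points by $(x,y,z)$. Put
\[
\mathcal N_\delta=\{|y-x|^2+|z|^2\le\delta^2\}.
\]
This is a tube with coordinates $(x,y-x,z)$. A push of $y$ by the vector $x$ shows that its complement is a collar. So we may regard $X'$ as obtained by surgery on $\mathcal N_{1/8}$.

For $y\ne0$, use the coordinates $\sigma=\hat y$, $\xi=|y|x$ and $z$. Note that $|y-x|=|\xi-\sigma|$. Fix $e\in\Sigma$, with $e=1$ if $k=4$. Define an embedding $\iota$ of $\mathcal N_{1/4}$ by
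\[
\iota(\sigma,\xi,z)=\begin{cases}(\sigma,\sigma^{-1}\xi,z)&\text{if }k=4,\\
(\sigma,\xi-\sigma+e,z)&\text{otherwise}.\end{cases}
\]
Its image is $\{|\xi-e|^2+|z|^2\le1/16\}$, which lies inside the coordinate ball $O=\{|x-e|\le1\}\times4\bB$. Let $J$ be the result of surgery on $\iota(\mathcal N_{1/8})\subset O$.

Let $\eta(|y|,|z|)\in[0,1]$ be Lipschitz, equal to $1$ on $\{1/4\le|y|\le2,\ |z|\le1\}$, and zero near $y=0$ and outside $3\bB$. Define a Lipschitz map $\kappa:X\to D$ by $\kappa=\eta\sigma$ in the tubes and $\kappa=0$ elsewhere. We now give a Lipschitz map $\mathcal T$ on $\cL(D)$ and a family of maps $\psi_q$. Each $\psi_q$ is used only at points where the pair $(\kappa,q)$ is \emph{admissible}, and $(h,\mathcal Th)$ will be admissible almost everywhere.

If $k=4$, let $\mathcal Th=T(h+1-|h|)$. Admissible means that $q=\kappa$ if $|\kappa|=1$, and $q=1$ if $\kappa=0$. Put $\psi_q(x,y,z)=(q^{-1}x,y,z)$.

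If $k\ge5$, fix a four-dimensional subspace $V_0\subset e^\perp$, and let $\mathcal Th=T(10\operatorname{pr}_{V_0}h)$. Admissible means that $q$ is a unit vector of $V_0$ with $\langle\kappa,q\rangle\ge-1/10$. Where $\eta=1$, subdivide the shortest arcs from $\sigma$ to $q$ and from $q$ to $e$ into a fixed number of equal parts. This gives $\sigma_0=\sigma,\dots,\sigma_m=e$ in $\Sigma$, Lipschitz in $(\sigma,q)$, with steps at most $1/10$. If $V=H$, such points are given by (H1), and no parameter $q$ is needed. In both cases let $\psi_q$ be the composition of the pushes
\[
\xi\mapsto\xi+\zeta(\xi-\sigma_i,z)(\sigma_{i+1}-\sigma_i).
\]
Here $\zeta$ is $4$-Lipschitz, equals $1$ on the ball of radius $1/4$, and vanishes outside the ball of radius $1/2$. The supports have positive distance from $\{\eta<1\}$.

Extend $\psi_q$ by the identity. In every case, $\psi_q$ maps each admissible level set of $\kappa$ bijectively to itself and agrees with $\iota$ on $\mathcal N_{1/4}$. Both $\psi_q$ and its inverse are jointly Lipschitz in the point and in $q$.

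Extend $\kappa$ to the inserted pieces $D\times\bS$ by coning in $D$, and let $\psi_q$ be the identity on these pieces. Near them $\psi_q$ does not depend on $q$. So the resulting maps from $X'$ to $X''$, and their inverses, are still jointly Lipschitz. Therefore
\[
f\mapsto\psi_{\mathcal T(\kappa\circ f)}(f)\qquad\text{and}\qquad
g\mapsto\psi^{-1}_{\mathcal T(\kappa\circ g)}(g)
\]
are Lipschitz maps between $\cL(X')$ and $\cL(X'')$. They leave $\kappa\circ f$ and $\kappa\circ g$ unchanged, so they are mutually inverse.
\end{proof}

\begin{theorem}\label{exchange}
If $X'$ is obtained from $X$ by surgery on a tube, then $\cL(X')\approx\cL(X)$. If $V=H$, there is a bi-Lipschitz homeomorphism $\Sigma\times\bB\to D\times\bS$ that is the identity on $\Sigma\times\bS$.
\end{theorem}

\begin{proof}
Divide $\Sigma\times\bB$ into a collar and an inner tube. It suffices to perform surgery on the inner tube. Let $Z$ be the double of $\Sigma\times\bB$, with one half distinguished. Surgery on the inner tube of this half turns $Z$ into $Z'\approx\partial(D\times\bB)\approx\bS$. Choose a coordinate ball $U$ in the collar that corresponds to a round cap. Then $Z'\setminus\operatorname{int}U$ is a ball.

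In a stereographic chart of $\bS$, remove the open balls $B_n$ of radius $1/10$ about orthonormal vectors $e_n$, $n\ge0$, which span a proper subspace. Glue $X\setminus\operatorname{int}U$ to $\partial B_0$, and a copy of $Z\setminus\operatorname{int}U$ to each $\partial B_n$ with $n\ge1$. Use translates of a single gluing map. The resulting space $Y$ has one inner tube for each $n\ge0$.

By (H2), surgery on the tubes with $n\ge1$ gives a space equivalent to $X$, and surgery on all of them gives a space equivalent to $X'$. Let $Y_i$ be obtained from $Y$ by replacing $O$ with $J$ in the tubes with $n\ge i$. By Lemma~\ref{cross},
\[
\cL(X)\approx\cL(Y_1),\qquad \cL(X')\approx\cL(Y_0).
\]

It remains to see that $Y_0\approx Y_1$. Choose $a$ orthogonal to all $e_n$ with $|a|=1/5$. By (H4), the $n$-th copy of $O$ can be moved out of its tube, through $\partial B_n$, into a tiny ball about $e_n+a$. We use the same map for all $n$, with disjoint supports. The resulting parametrized copies of $O$ are translates of each other. Now push the $n$-th tiny ball along a segment to $(e_n+e_{n+1})/2+a$, and then on to $e_{n+1}+a$. In each of these two moves the supports are uniformly separated. Finally, undo the first move.

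We obtain a bi-Lipschitz homeomorphism of $Y$ that carries the $n$-th copy of $O$ identically onto the $(n+1)$-st. It induces $Y_0\approx Y_1$.

If $V=H$, every step is a homeomorphism of the targets and is the identity outside the original tube and on its boundary.
\end{proof}

\section{Absorbing the Hilbert sphere}\label{absorb}

\begin{lemma}\label{spheres}
\begin{enumerate}
\item $\bS\times\bS\approx\bS$.
\item The map $(a,b,c)\mapsto(b,a,c)$ of $\bS\times\bS\times\bS$ is isotopic to the identity.
\item $H\approx Z\times\bS$ for some metric space $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\partial(\bB\times\bB)=(\bB\times\bS)\cup(\bS\times\bB)$. By (H2), $Q$ and the double $\bB\cup\bB$ are equivalent to $\bS$. Theorem~\ref{exchange} gives $Q\approx\bS\times(\bB\cup\bB)$, which proves (1).

For (2), apply Theorem~\ref{exchange} to the first and third coordinates of the half $\bB\times\bS\times\bS$ of $Q\times\bS$. On the other half use the mirror image of this map. We get
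\[
Q\times\bS\approx\bS\times\bS\times(\bB\cup\bB).
\]
The flip of $Q$ becomes the flip of the first two factors times the interchange of the two balls. The flip of $Q$ and this interchange are both conjugate to orthogonal maps of $\bS$. So (2) follows from (H3).

For (3) we use the parallel transport map, as in Terng and Thorbergsson \cite{TT}. Take $H=L^2([0,1],\mathfrak g)$, where $\mathfrak g$ consists of the skew Hilbert--Schmidt operators on $\ell^2$. For $A\in H$, let $g_A$ be the path of orthogonal operators solving $g'=Ag$, $g(0)=1$. Then $\sup_t\|g_A(t)-g_{A'}(t)\|_{\rm op}\le\|A-A'\|$. The products and inverses of such paths correspond to
\[
A*C=A+g_ACg_A^{-1},\qquad \bar C=-g_C^{-1}Cg_C .
\]
These operations are Lipschitz as long as $C$ stays in a bounded set.

Put $\pi(A)=g_A(1)^{-1}e\in\bS$ and $Z=\pi^{-1}(e)$. Concatenating the plane rotations from $\sigma_i$ to $\sigma_{i+1}$ in (H1) gives a bounded Lipschitz map $\sigma\mapsto C_\sigma$ with $\pi(C_\sigma)=\sigma$. Then $(A,\sigma)\mapsto A*C_\sigma$ is a Lipschitz map $Z\times\bS\to H$. Its inverse is the Lipschitz map $A\mapsto(A*\bar C_{\pi(A)},\pi(A))$.
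\end{proof}

From now on $Y$ is $\bS$ or $\cL(\bS)$. In both cases $Y$ lies in the unit sphere of a Hilbert space, and we put $CY=[0,1]\cdot Y$.

\begin{lemma}\label{family}
There is a map $\Psi:H\times CY\to H$ such that $(y,v)\mapsto(\Psi(y,v),|v|)$ is a bi-Lipschitz homeomorphism onto $H\times[0,1]$.
\end{lemma}

\begin{proof}
The distance $|r\sigma-r'\sigma'|$ is comparable to $|r-r'|+\min\{r,r'\}|\sigma-\sigma'|$. So it suffices to find uniformly bi-Lipschitz homeomorphisms $\Psi_r:H\times rY\to H$, $0\le r\le1$, for which $r\mapsto\Psi_r(y,r\sigma)$ is uniformly Lipschitz. These properties pass from $\bS$ to $\cL(\bS)$, since $\cL(H)$ is a Hilbert space. So let $Y=\bS$.

Let $\alpha:\bS\times\bS\to\bS$ and the isotopy $F_\lambda$, with $F_0=\mathrm{id}$, be given by Lemma~\ref{spheres}. Put
\[
A_0(a,b,c,\sigma)=(\alpha(a,\sigma),b,c),\qquad
A_\lambda=F_\lambda\circ A_0\circ(F_\lambda\times\mathrm{id}).
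\]
Then $A_1(a,b,c,\sigma)=(a,\alpha(b,\sigma),c)$.

Write $H=H_0\oplus H_1\oplus H_*$, and read the indices $0,1$ modulo $2$. For $r=2^{-j}(1-\lambda/2)$, split $H_j,H_{j+1},H_*$ by the dilates of one fixed map from Lemma~\ref{spheres}(3), at the scales $2^{-j},2^{-j-1},2^{-j}$. Let $\Psi_r$ apply $A_\lambda$ to the three sphere coordinates and $\sigma$, keeping the $Z$-coordinates fixed.

At $r=2^{-j-1}$ both definitions absorb $\sigma$ into $H_{j+1}$ at scale $2^{-j-1}$, so they agree. The bi-Lipschitz constants and the speed in $r$ are independent of $j$ by scaling. Finally, $|\Psi_r(y,v)-y|\le Cr$, so we may put $\Psi_0(y,0)=y$.
\end{proof}

Let $X$ be a bounded metric space. Call an open set $U\subset X$ \emph{regular} if there are $c,\delta>0$ and Lipschitz maps $y:X\to H$ and $\Theta:\delta\bB\times X\to X$ such that $\Theta_0=\mathrm{id}$, $\Theta_{-w}=\Theta_w^{-1}$, and
\begin{equation}\label{mono}
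\langle y(\Theta_wf)-y(\Theta_{w'}f),w-w'\rangle\ge c|w-w'|^2\qquad(f\in U).
\end{equation}

\begin{lemma}\label{variable}
Let $U_1,U_2\subset X$ be regular, and let $\chi:X\to[0,1]$ be Lipschitz. Suppose that $\{\chi>0\}$ has positive distance from $X\setminus U_1$, and $\{\chi<1\}$ from $X\setminus U_2$. Then $X\times Y\approx X$.
\end{lemma}

\begin{proof}
Let $U$ be regular. For $f\in U$ and $z$ in a ball of uniform radius about $y(f)$, the equation $y(\Theta_wf)=z$ has a unique solution $w\in\delta\bB$. Indeed, by \eqref{mono}, for a small fixed $\eta>0$ the map $w\mapsto w-\eta(y(\Theta_wf)-z)$ is a contraction of $\delta\bB$ into itself. The solution is Lipschitz in $(f,z)$. Put $\Lambda(f,z)=\Theta_wf$. Then $\Lambda(f,y(f))=f$, and by uniqueness
\begin{equation}\label{back}
\Lambda(\Lambda(f,z),y(f))=f\qquad\text{whenever }\Lambda(f,z)\in U .
\end{equation}

For $r:X\to[0,1]$, let $X_r=\{(f,v)\in X\times CY:|v|=r(f)\}$. We show that $X_0\approx X_{\varepsilon\chi}\approx X_\varepsilon$ for small $\varepsilon$. In both steps we compare functions $r,r'$ with values in $[0,\varepsilon]$ and Lipschitz constants $O(\varepsilon)$. They differ only at a fixed positive distance from the complement of a regular set $U$.

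Let $(f,v)\in X_r$ with $f\in U$. For $t\in[0,\varepsilon]$, let $(z_t,v_t)$ be the unique solution of
\[
\Psi(z_t,v_t)=\Psi(y(f),v),\qquad |v_t|=t .
\]
It is Lipschitz in $(f,v,t)$, and $|z_t-y(f)|\le C\varepsilon$. For small $\varepsilon$, the map $t\mapsto r'(\Lambda(f,z_t))$ is therefore a contraction of $[0,\varepsilon]$. With $t$ its fixed point, put
\[
F(f,v)=(\Lambda(f,z_t),v_t)\in X_{r'} .
\]
This is Lipschitz, moves $f$ by $O(\varepsilon)$, and is the identity where $r(f)=r'(f)$. So it extends by the identity to a Lipschitz map $X_r\to X_{r'}$. By \eqref{back} and the uniqueness of fixed points, the same construction with $r$ and $r'$ interchanged is its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{F}]
In $\bS$, the sets $\{\pm\langle x,e\rangle<1/2\}$ are regular. Take for $y$ the stereographic projection from $\pm e$, cut off near that point, and for $\Theta_w$ the translations in this chart. So Lemma~\ref{variable} applies to $\bS$.

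For $X=\cL(M)$, choose smooth functions $\varphi_1,\varphi_2$ on $M$ with $|\nabla\varphi_1|^2+|\nabla\varphi_2|^2\ge6$. The functions $a_i(f)=\int|\nabla\varphi_i|^2\circ f\,d\mu$ are Lipschitz. Put
\[
U_i=\{a_i>1\},\qquad \chi=\min\{1,(a_1-2)_+\}.
\]
It remains to check that $U_i$ is regular.

Let $G:H\to L^2(\Omega)$, $w\mapsto G_w$, be a linear isometry onto a space of centred Gaussian variables. Let $\mathrm{Fl}$ be the gradient flow of $\varphi_i$. Define the Lipschitz maps
\[
y(f)=G^*(\varphi_i\circ f),\qquad
(\Theta_wf)(\omega)=\mathrm{Fl}_{\arctan G_w(\omega)}(f(\omega)).
\]
The left side of \eqref{mono} equals
\[
\int\bigl(\ell_\omega(G_w)-\ell_\omega(G_{w'})\bigr)G_{w-w'}\,d\mu,
\qquad \ell_\omega(s)=\varphi_i(\mathrm{Fl}_{\arctan s}f(\omega)).
\]
Each $\ell_\omega$ is nondecreasing, so the integrand is nonnegative. For $f\in U_i$, there is a set of measure at least $c_1$ on which $|\nabla\varphi_i|^2\circ f\ge1/2$. On this set $\ell'_\omega\ge c_2$ on $[-1,1]$. For small $\delta$, we have $|G_w|,|G_{w'}|\le1$ on a subset of measure at least $c_1/2$. The integral of $G_{w-w'}^2$ over any set of this measure is at least $c_3|w-w'|^2$. The constants $c_1,c_2,c_3>0$ do not depend on $f$, which proves \eqref{mono}.
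\end{proof}

\section{Main argument}\label{main}
\subsection{Dependence on the $2$-type}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
Attaching a $k$-handle to $\mathcal N(K)$ replaces $S^{k-1}\times(D^{n-k}\times\bB)\subset W(K)$ by $D^k\times\partial(D^{n-k}\times\bB)$. By (H2), this is a surgery on a tube. So by Theorem~\ref{exchange}, the type of $\cL(W(K))$ is unchanged when a cell of dimension at least four is attached to $K$.

It is also unchanged by simple homotopy equivalences. Hence it is unchanged by a wedge with $S^3$, since $K\vee D^4$ collapses to $K$.

Let $K$ be the $3$-skeleton of $M$, and let $\varphi:K\to N$ induce isomorphisms on $\pi_1$ and $\pi_2$. Here we allow $N$ to be a point. The group $\pi_3(\varphi)$ is a quotient of $\pi_3(N)$. By the Hurewicz theorem it is the lowest homology of a finite free $\mathbb Z[\pi_1]$-complex, so it is finitely generated over $\mathbb Z[\pi_1]$. Thus $\varphi$ extends to a $3$-connected map on $K'=K\vee S^3\vee\dots\vee S^3$.

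By cell trading \cite[(7.3)]{Co}, the mapping cylinder of this map is simple homotopy equivalent to $K'$ with finitely many cells of dimension at least four attached. The cylinder also collapses to $N$. Consequently,
\[
\cL(W(M))\approx\cL(W(K))\approx\cL(W(K'))\approx\cL(W(N)).
\]
By \eqref{WM}, this says $\cL(M)\times\cL(\bS)\approx\cL(N)\times\cL(\bS)$. Theorem~\ref{F} now gives Theorem~\ref{C}.

If $M$ is $2$-connected, take $N$ to be a point, which gives $\cL(M)\approx\cL(\bS)$. Applying Theorem~\ref{F} twice more,
\[
\cL(M)\approx\cL(M)\times\bS\approx\cL(\bS)\times\bS\approx\bS .\qedhere
\]
\end{proof}

\subsection{Recovering the fundamental group}

Take $\Omega=\{0,1\}^{\mathbb N}$. A \emph{step function} is a function of finitely many coordinates. Fix base points $o$, and put $\Gamma=\pi_1(M)$ and $\Lambda=\pi_1(N)$. Let $L^0(\Omega,\Gamma)$ be the group of measurable maps, with convergence in measure.

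Embed $M$ in a Euclidean space. A finite-energy loop $c$ in $\cL(M)$, based at the constant map $o$, is a square integrable family of finite-energy loops $c_\omega$ in $M$. Their classes define $[c]\in L^0(\Omega,\Gamma)$. We need two facts.

\begin{enumerate}
\item[(a)] If $c_j\to c$ uniformly with bounded energy, then $[c_j]\to[c]$. To see this, integrate $\sup|u|^2\le2\|u\|_2\|u'\|_2$ over $\Omega$, with $u=c_{j,\omega}-c_\omega$.
\item[(b)] If $c$ bounds a Lipschitz disc, then $[c]=1$. Indeed, almost every $c_\omega$ is then the continuous trace of a $W^{1,2}$-map from the disc to $M$. Such a loop is contractible, since the energy minimizing extension is continuous up to the boundary \cite{Mor}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $F:\cL(M)\to\cL(N)$ be a bi-Lipschitz homeomorphism. Fix a Lipschitz path $a$ from $o$ to $F(o)$. A step function $\gamma:\Omega\to\Gamma$ is represented by a Lipschitz loop $c$ in a finite power of $M$ inside $\cL(M)$. Put $\Phi\gamma=[a\cdot Fc\cdot a^{-1}]$. By (b), this is a well defined homomorphism from step functions to $L^0(\Omega,\Lambda)$.

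For a cylinder set $I$, let $\Phi_{I,\omega}:\Gamma\to\Lambda$ send $g$ to $\Phi(g_I)(\omega)$, where $g_I$ equals $g$ on $I$ and $1$ elsewhere. For each of finitely many generators $g$, the element $g_I$ is represented by a loop of energy at most $C\mu(I)$. Noncontractible loops in $N$ have energy bounded below. Hence
\begin{equation}\label{support}
\mu\{\omega:\Phi_{I,\omega}\text{ is nontrivial}\}\le C\mu(I).
\end{equation}

Call $I$ \emph{active} at $\omega$ if $\Phi_{I,\omega}$ is nontrivial. The homomorphism of a cylinder is the product of those of its two halves. So the number of active cylinders of level $k$ is nondecreasing in $k$. Its mean is bounded by \eqref{support}, so it is eventually constant for almost every $\omega$. From then on, each active cylinder has exactly one active half, with the same homomorphism. These cylinders shrink to finitely many points $\sigma_i(\omega)$, and
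\begin{equation}\label{formula}
\Phi\gamma(\omega)=\prod_{i=1}^{n(\omega)}\varphi_{i,\omega}\bigl(\gamma(\sigma_i(\omega))\bigr).
\end{equation}
Here the $\varphi_{i,\omega}:\Gamma\to\Lambda$ are homomorphisms with commuting images.

By \eqref{support}, the expected number of points $\sigma_i(\omega)$ in a cylinder $I$ is at most $C\mu(I)$, and the same then holds for Borel sets. So \eqref{formula} extends $\Phi$ to a continuous homomorphism on $L^0(\Omega,\Gamma)$. Any finite-energy loop $c$ is a limit, in the energy norm, of Lipschitz loops in finite powers of $M$. By (a), we get $\Phi[c]=[a\cdot Fc\cdot a^{-1}]$ for all such $c$.

Apply the same construction to $F^{-1}$. Both compositions with $\Phi$ are inner automorphisms. Therefore $\Phi$ is invertible, and its inverse is given by a formula of the type \eqref{formula}, with points $\tau_j(\omega)$.

After removing countably many null sets, we find conull sets $\Omega_1,\Omega_2$ with $\sigma_i(\Omega_2)\subset\Omega_1$ and $\tau_j(\Omega_1)\subset\Omega_2$, on which the two formulas are mutually inverse for all step functions. Each value of a composition involves finitely many points, and on a finite set any function agrees with a step function. So the formulas define an isomorphism of the full products
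\[
\Gamma^{\Omega_1}\cong\Lambda^{\Omega_2}.
\]
Fix $\omega\in\Omega_1$. Splitting off this coordinate gives $\Lambda^{\Omega_2}=\Gamma\times K$. The factor $K$ contains the normal subgroup $K_0$ of functions that are trivial at the finitely many points $\tau_j(\omega)$. Dividing by $K_0$ gives $\Lambda^n\cong\Gamma\times K/K_0$.
\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of Theorem~\ref{A}]
The condition is necessary by Theorem~\ref{D}. For the converse we use Pe\l czy\'nski's decomposition method. Suppose that $\Lambda^n\cong\Gamma\times\Gamma'$. Since $\pi_2(N^n)=0$, the group $\Lambda^n$ has a classifying space with finite $3$-skeleton. This property passes to the retract $\Gamma'$ by \cite{Al}. The boundary of a high-dimensional smooth thickening of such a skeleton is a closed manifold $M'$ with $\pi_1(M')=\Gamma'$ and $\pi_2(M')=0$.

Now $N^n$ and $M\times M'$ have the same $2$-type. By Theorem~\ref{C} and \eqref{power}, $\cL(N)\approx\cL(M)\times\cL(M')$. Since $\cL(M)\times\cL(M)\approx\cL(M)$, it follows that $\cL(M)\times\cL(N)\approx\cL(N)$. By symmetry, this product is also equivalent to $\cL(M)$.
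\end{proof}

\subsection{The role of the assumptions}\label{limits}

The assumption that $\Omega$ is atomless cannot simply be dropped: for a single atom, $L^2(\Omega,M)=M$.

We do not know whether Theorem~\ref{A} holds without the assumption on $\pi_2$. The first open case is whether $L^2(\Omega,S^2)\approx\bS$. To remove $3$-cells by our method one would need Lemma~\ref{E} in $\R^3$. The reset in (R2) would then act on a circle, where Lemma~\ref{reset} fails because $|x|^{-2}$ is not locally integrable in the plane.

\end{document}
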